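\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\phi}{\varphi}
\newcommand{\FO}{\textsc{fo}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\tower}{\operatorname{tower}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eq}{\operatorname{eq}}

\begin{document}

\title{The Locality Radius of Order-Invariant First-Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grohe and Schwentick proved that order-invariant first-order formulae are
Gaifman local. We determine how large their radius of locality can be. For plain
first-order formulae it is exponential in the quantifier rank $q$. For
order-invariant formulae, we show that the worst case is doubly exponential on
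words, triply exponential on trees of bounded degree, and a tower of height
$q+\log^*q\pm O(1)$ on arbitrary finite structures. The radius is non-elementary
already on trees, where Benedikt and Segoufin showed that order-invariant
sentences can be translated into first-order logic. It follows that every such
translation has non-elementary cost. In contrast, we obtain a translation of
elementary size on words, and a linear-time model-checking algorithm with
elementary parameter dependence on trees of bounded degree.
\end{abstract}

\section{Introduction}

\emph{Locality} is one of the main tools for proving that a query cannot be
expressed in a logic. A formula is local if it cannot distinguish two tuples
whose neighbourhoods of some fixed radius are isomorphic. For an
inexpressibility proof it is enough that such a radius exists. Its \emph{size}
matters as soon as locality is used to evaluate a formula or to rewrite it. For
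first-order logic (\FO), the optimal radius is exponential in the quantifier
rank \cite{Gaifman,Libkin00}. This paper answers the corresponding question for
order-invariant \FO. Figure~\ref{fig:results} lists the bounds.

\begin{figure}[ht]
\centering
\begin{tabular}{lcc}
\toprule
class & lower bound & upper bound\\
\midrule
words & $\exp_2(q-c)$ & $\exp_2(2q+c)$\\
$d$-ary trees, $d\ge2$ & $\exp_3(q-c)$ & $\exp_3(q+c)$\\
trees & $\tower(q-c)$ & $\tower(q+\log^*q+c)$\\
finite structures & $\tower(q+\log^*q-c)$ & $\tower(q+\log^*q+c)$\\
\bottomrule
\end{tabular}
\caption{The largest locality radius of an order-invariant formula of quantifier
rank $q$. The constant $c$ depends on the signature, the number of free variables
and $d$.}
\label{fig:results}
\end{figure}

A formula is \emph{order-invariant} if it uses a linear order on the universe,
but its truth value is the same for all linear orders. Such formulae model
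queries that have access to the order in which a database is stored. By an
example of Gurevich, they define more than \FO{} does
(cf.~\cite[Ch.~5]{Libkin04}). The basic limit on their power is the theorem of
Grohe and Schwentick \cite{GS} that they are still local.

That theorem leaves open how far an order-invariant formula can see. To our
knowledge, the only lower bound so far was the exponential one inherited from
\FO. Tight bounds are known for invariant formulae with arbitrary numerical
predicates \cite{AMSS}, but there the radius grows with the structure. We show
that the order alone increases the radius from an exponential to a tower
(Theorem~\ref{thm:lower}), and we prove an upper bound that matches the height of
this tower up to an additive constant (Theorem~\ref{thm:upper}). On words the
order adds exactly one exponential, and on trees of bounded degree exactly two.

These bounds have consequences for succinctness. Benedikt and Segoufin \cite{BS}
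proved that each order-invariant sentence is equivalent to an \FO-sentence on
words and on trees. Their proof goes through automata of non-elementary size. We
show that a non-elementary blow-up is unavoidable on trees
(Theorem~\ref{thm:succinct}) and avoidable on words (Theorem~\ref{thm:elem}).
The latter theorem also gives a model-checking algorithm with elementary
parameter dependence on trees of bounded degree. For sentences that use the order
without being invariant, no such algorithm exists even on words, unless
$\mathrm{FPT}=\mathrm{AW}[*]$ \cite{FrickGrohe}.

\paragraph{Proof techniques}
As in \cite{GS,AMSS}, we cut a structure along a sphere and reconnect it with a
twist, and we deal with overlapping neighbourhoods by iterating the isomorphism
between them. The sharp bounds come from the choice of the order. We interleave
many thin windows around the possible cuts, so that a formula cannot identify a
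cut by anything outside its window. The windows are divided into pieces, which we
sort by their logical types; components are ordered in this way in
\cite{BS,EEH}. The radius is then bounded in terms of the number of types of
pieces.

For the lower bounds, a formula follows one rail of a long ladder by computing the
parity of the number of twists, as in \cite{AMSS}. We have no arithmetic, so we
give the rungs names that can be compared with few quantifiers. To keep the
formula short, we use the tree encodings of \cite[Ch.~10.3]{FlumGrohe} and, as in
Gurevich's example, a power set. The results on trees of bounded degree combine
twisting with the pumping argument of Parikh \cite{Parikh}.

\paragraph{Organisation of this paper}
Section~\ref{sec:background} fixes notation. Sections~\ref{sec:upper}
and~\ref{sec:lower} contain the upper and the lower bounds on the radius.
Succinctness and model checking are treated in Section~\ref{sec:succinct}.

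\section{Background}
\label{sec:background}

\paragraph{General notation}
Let $\exp_0(x):=x$ and $\exp_{h+1}(x):=2^{\exp_h(x)}$. We put
$\tower(h):=\exp_h(1)$, and $\log^*x$ is the least $h$ with $\tower(h)\ge x$. A
function is \emph{elementary} if it is bounded by $\exp_h$ for some fixed $h$.

\paragraph{Logic}
Signatures are finite and relational, and structures are finite. The substructure
of $\A$ induced by $X\subseteq A$ is $\A[X]$. An
$\FO[\sigma\cup\{\le\}]$-formula $\phi(\bar x)$ is \emph{order-invariant} if, for
each $\sigma$-structure $\A$ and each tuple $\bar a$, the truth value of
$\phi(\bar a)$ is the same under all linear orders of $A$. We then write
$\A\models\phi(\bar a)$ without mentioning an order.

We write $\A\equiv_q\B$ if $\A$ and $\B$ satisfy the same \FO-sentences of
quantifier rank at most $q$. Equivalently, Duplicator wins the $q$-round
Ehrenfeucht--Fra\"iss\'e game on them. The classes of $\equiv_q$ are the
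\emph{$q$-types}. We use three standard facts (cf.~\cite[Ch.~3]{Libkin04}).
Linear orders with at least $2^q$ elements are $\equiv_q$-equivalent. On coloured
linear orders, $\equiv_q$ is compatible with concatenation. If a signature has
$a$ atomic formulae in $q$ variables, then it has at most $\exp_{q+1}(a)$ many
$q$-types.

\paragraph{Locality}
Two distinct elements are \emph{adjacent} in the Gaifman graph of $\A$ if they
occur together in a tuple of some relation. Distances and components refer to
this graph. For a set or tuple $X$, let $N_r(X)$ be the set of elements at
distance at most $r$ from $X$. An \emph{$r$-isomorphism} from $\bar a$ to $\bar b$
is an isomorphism $\pi\colon\A[N_r(\bar a)]\to\A[N_r(\bar b)]$ with
$\pi(\bar a)=\bar b$. If $x\in N_{r-t}(\bar a)$, then such a $\pi$ maps $N_t(x)$
onto $N_t(\pi(x))$. We use this without further comment.

The \emph{locality radius} of $\phi(\bar x)$ on a class $\mathcal C$ is the least
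$r$ with the following property: whenever $\A\in\mathcal C$ has an
$r$-isomorphism from $\bar a$ to $\bar b$, we have $\A\models\phi(\bar a)$ iff
$\A\models\phi(\bar b)$. An \FO-formula of quantifier rank $q$ that does not use
the order has locality radius at most $3^{q+1}$ \cite[Ch.~4]{Libkin04}.

\paragraph{Trees}
A \emph{tree signature} consists of a binary symbol $E$ and unary symbols, called
\emph{labels}. A \emph{tree} is a structure in which $E$ is the child relation of
a rooted tree. It is \emph{$d$-ary} if each node has at most $d$ children.
\emph{Words} are $1$-ary trees, so they carry a successor relation but no order.

\section{Upper bounds}
\label{sec:upper}

The goal of this section is the following quantitative form of the theorem of
Grohe and Schwentick.

\begin{theorem}
\label{thm:upper}
For each signature $\sigma$ and all $k,d\ge1$ there is a constant $c$ such that
every order-invariant formula over $\sigma$ with $k$ free variables and
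quantifier rank $q\ge1$ has locality radius at most
\begin{enumerate}
\item[(a)] $\tower(q+\log^*q+c)$ on all $\sigma$-structures,
\item[(b)] $\exp_3(q+c)$ on $d$-ary trees, if $\sigma$ is a tree signature,
\item[(c)] $\exp_2(2q+c)$ on words, if $\sigma$ is a tree signature.
\end{enumerate}
\end{theorem}

Throughout the section, $\phi(\bar x)$ is an order-invariant formula of
quantifier rank $q$, and $\ell:=2^{q+1}$.

\subsection{Twisting a tube}

\begin{definition}
A \emph{tube} of length $s$ in $\A$ consists of pairwise disjoint, possibly empty
sets $L_1,\dots,L_s\subseteq A$, its \emph{layers}, and an automorphism $\theta$
of $\A[L_1\cup\dots\cup L_s]$ that maps each layer onto itself. For $1<i<s$, all
neighbours of elements of $L_i$ must lie in $L_{i-1}\cup L_i\cup L_{i+1}$.

The tube has \emph{width at most $p$} if each union of $2\ell$ consecutive layers
can be partitioned into $\theta$-invariant sets of size at most $p$, called
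\emph{pieces}, such that no tuple of a relation inside this union meets two
pieces. Every tube has width at most $\infty$.
\end{definition}

The numbers $2,\dots,s-2$ are the \emph{sites} of the tube. A tuple of a relation
\emph{crosses} the site $i$ if it meets both $L_i$ and $L_{i+1}$. It then lies in
$L_i\cup L_{i+1}$. We write it as $(\bar u,\bar v)$, where $\bar u$ lists its
entries in $L_i$ and $\bar v$ its entries in $L_{i+1}$. For a map $t$ from sites
to integers, let $\A_t$ be obtained from $\A$ by replacing each tuple
$(\bar u,\bar v)$ that crosses a site $i$ by $(\bar u,\theta^{t(i)}\bar v)$.

\begin{lemma}
\label{lem:move}
If $\sum_i t(i)=\sum_i t'(i)$, then some isomorphism from $\A_t$ to $\A_{t'}$
fixes all elements outside the tube.
\end{lemma}
\begin{proof}
Let $i-1$ and $i$ be sites. Apply $\theta$ to $L_i$ and fix all other elements.
A tuple of $\A_t$ that meets $L_i$ lies inside $L_i$, crosses $i-1$, or crosses
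$i$. Tuples of the first sort are permuted. A tuple
$(\bar u,\theta^{t(i-1)}\bar v)$ of the second sort becomes
$(\bar u,\theta^{t(i-1)+1}\bar v)$. A tuple $(\bar u,\theta^{t(i)}\bar v)$ of the
third sort becomes $(\theta\bar u,\theta^{t(i)-1}\theta\bar v)$. Since $\theta$ is
an automorphism, the result is the structure in which one unit of $t$ has moved
from $i$ to $i-1$. Such moves and their inverses transform $t$ into $t'$.
\end{proof}

We write $\A^\theta$ for any of the structures $\A_t$ with $\sum_it(i)=1$.

Let $H_1,\dots,H_\ell$ be new unary symbols. Let $T(q,p)$ be the \emph{square} of
the number of $q$-types of $(\sigma\cup\{\le,H_1,\dots,H_\ell\})$-structures with
at most $p$ elements. This signature has $2^{O(q)}$ atomic formulae in $q$
variables, which gives the first of the following bounds. The second follows by
counting isomorphism types.
\begin{equation}
\label{eq:types}
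T(q,\infty)\le\exp_{q+2}(O(q)),\qquad
T(q,p)\le2^{O(p^2)}\ \text{ for tree signatures and }p\ge\ell.
\end{equation}

\begin{lemma}[Twisting Lemma]
\label{lem:twist}
Suppose that $\A$ has a tube of width at most $p$ and length
$s\ge2^{2q+4}\,T(q,p)$, and that $\bar a$ lies outside the tube. Then
$\A\models\phi(\bar a)$ iff $\A^\theta\models\phi(\bar a)$.
\end{lemma}
\begin{proof}
Let $m:=2^{q+1}T(q,p)+1$, so that $s\ge2\ell m+4$. Divide the layers
$L_4,\dots,L_{2\ell m+3}$ into $m$ consecutive \emph{windows} of $2\ell$ layers
each. The \emph{centre} of a window is the site between its two middle layers.
The elements of these two layers get \emph{height} $1$, those of the next layer
on either side get height $2$, and so on up to $\ell$. All elements outside the
windows get height $\ell+1$. In every $\A_t$, the heights of adjacent elements
differ by at most one.

\medskip\noindent\emph{Choosing the twists.}
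Partition each window into non-empty pieces, and order each piece so that heights
are non-decreasing. For a piece $K$, let $K^0$ be $\A[K]$ with this order and
with $H_h$ interpreted as the set of elements of height $h$. Let $K^1$ arise from
$K^0$ by twisting once at the centre of its window. This makes sense because $K$
is $\theta$-invariant. The \emph{kind} of $K$ is the pair of the $q$-types of
$K^0$ and $K^1$. There are at most $T(q,p)$ kinds.

For each kind, discard the first $2^q$ and the last $2^q$ windows in which it
occurs. By the choice of $m$, some window remains, say the $j$-th. Each kind that
occurs in it also occurs in $2^q$ earlier and in $2^q$ later windows.

Let $t$ be $1$ at the centres of the first $j-1$ windows, $-(j-1)$ at the site
$2$, and $0$ elsewhere. Let $t'$ be the same map, except that it is also $1$ at
the centre of the $j$-th window. Put $\B:=\A_t$ and $\B':=\A_{t'}$. By
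Lemma~\ref{lem:move}, $(\B,\bar a)\cong(\A,\bar a)$ and
$(\B',\bar a)\cong(\A^\theta,\bar a)$. As $\phi$ is order-invariant, it suffices
to find an order $\preceq$ on $A$ with
$(\B,\preceq,\bar a)\equiv_q(\B',\preceq,\bar a)$.

\medskip\noindent\emph{Choosing the order.}
List the pieces of all $m$ windows so that pieces of the same kind are
consecutive and are sorted by the numbers of their windows. The order $\preceq$
compares elements first by height. Elements of the same height $h\le\ell$ are
compared by the positions of their pieces in the list, and then by the order of
their common piece. Elements of height $\ell+1$ are ordered arbitrarily.

Let $\W$ be the disjoint union of the structures $K^1$ for the pieces in the
first $j-1$ windows and the structures $K^0$ for all other pieces, ordered by
$\preceq$. Define $\W'$ in the same way with $j$ in place of $j-1$. We claim that
$\W\equiv_q\W'$.

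Replace each piece in the list by the $q$-type that it has in $\W$, respectively
in $\W'$. This gives two coloured linear orders. The segments that belong to a
kind $(\tau_0,\tau_1)$ are
\[
\tau_1^{\,e}\,\tau_0^{\,f+g}\qquad\text{and}\qquad\tau_1^{\,e+f}\,\tau_0^{\,g},
\]
where $e$, $f$ and $g$ count the pieces of this kind before, in and after the
$j$-th window. We have $f=0$ or $e,g\ge2^q$. Hence the two coloured orders are
$\equiv_q$-equivalent. On $\W$ and $\W'$, Duplicator uses a winning strategy for
these orders to choose a piece. She then uses a winning strategy for the two
matched pieces, which have the same $q$-type, to choose an element. This
preserves the relations of $\sigma$, the heights, the order of the pieces and the
order within pieces. It therefore preserves $\preceq$, and the claim follows.

\medskip\noindent\emph{The game on $\B$ and $\B'$.}
Duplicator maintains two numbers $\alpha<\beta$ such that every chosen element is
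either \emph{inner}, with height at most $\alpha$, or \emph{outer}, with height at
least $\beta$. Initially $\alpha=1$ and $\beta=\ell+1$, and the entries of
$\bar a$ are outer. Suppose that Spoiler chooses an element of height $h$. If
$h\le(\alpha+\beta)/2$, Duplicator replaces $\alpha$ by $\max\{\alpha,h\}$ and
answers according to her strategy for $\W$ and $\W'$. Otherwise she replaces
$\beta$ by $\min\{\beta,h\}$ and answers with the same element. In both cases the
answer has height $h$, and $\beta-\alpha$ keeps at least half of its value. After
$q$ rounds, $\beta-\alpha\ge2$.

Thus no tuple of a relation of $\sigma$ contains both an inner and an outer
element, and all inner elements precede all outer ones. Inner elements have
height less than $\ell$, so a tuple of a relation that consists of them lies in
one window, and hence in one piece. On the inner elements, $\B$ therefore agrees
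with $\W$, and $\B'$ with $\W'$. On the outer elements, $\B$ agrees with $\B'$,
because the two structures differ only in tuples of elements of height $1$. So
Duplicator wins.
\end{proof}

\subsection{Handling automorphisms}

Fix a structure $\A$, and let $\phi$ have $k\ge1$ free variables. We write
$\bar a\approx\bar b$ if $\A\models\phi(\bar a)\leftrightarrow\phi(\bar b)$. Put
\[
r_0:=2^{2q+4}\,T(q,p),\qquad\text{where}\quad
p:=\begin{cases}
\infty&\text{in case (a) of Theorem~\ref{thm:upper}},\\
2(d+1)^{8k\ell}&\text{in case (b)},\\
16k\ell&\text{in case (c)}.
\end{cases}
\]

\begin{lemma}
\label{lem:auto}
Let $O\subseteq A$ induce at most $2k$ components in the Gaifman graph. Let
$\theta$ be an automorphism of $\A[N_{r_0}(O)]$ with $\theta(O)=O$. Then
$\bar a\approx\theta(\bar a)$ for all $\bar a\in O^k$.
\end{lemma}
\begin{proof}
The sets $L_i:=\{x:\dist(x,O)=i\}$ for $1\le i\le r_0$ form a tube together with
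$\theta$. Realise $\A^\theta$ by a twist at the site $2$. The map that acts as
$\theta$ on $N_2(O)$ and as the identity elsewhere sends a twisted tuple
$(\bar u,\theta\bar v)$ to $(\theta\bar u,\theta\bar v)$. It is thus an
isomorphism from $(\A^\theta,\bar a)$ to $(\A,\theta(\bar a))$. If the tube has
width at most $p$, the Twisting Lemma gives $\bar a\approx\theta(\bar a)$. This
settles case (a).

Now let $\A$ be a tree, and suppose first that $\theta^2$ is the identity.
Consider a path inside a union of $2\ell$ consecutive layers. Along a path in a
tree, the distance to a fixed connected set takes each positive value at most
twice. As $O$ has at most $2k$ components, the path has at most
$2k\cdot2\cdot2\ell=8k\ell$ nodes. So each component $K$ of the union has at most
$(d+1)^{8k\ell}$ nodes in case (b), and at most $8k\ell$ nodes in case (c). The
pieces $K\cup\theta(K)$ show that the tube has width at most $p$.

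Finally, let $\theta$ be an arbitrary automorphism of the rooted forest
$\A[N_{r_0}(O)]$ that preserves $O$. We use induction on the number of entries of
$\bar a$ that $\theta$ moves. Let $a_i$ be such an entry. Among $a_i$ and its
ancestors in the forest, let $u$ be the moved node closest to the root. Then $u$
and $\theta(u)$ are distinct siblings or distinct roots. Let $\eta$ act as
$\theta$ on the subtree at $u$, as $\theta^{-1}$ on the subtree at $\theta(u)$,
and as the identity elsewhere. This is an automorphism that preserves $O$, and
$\eta^2$ is the identity. Hence $\bar a\approx\eta(\bar a)$.

If $\theta$ fixes a node, then it fixes all its ancestors, so $\eta$ fixes the
node as well. Moreover $\eta(a_i)=\theta(a_i)$. Thus $\theta\eta$ moves fewer
entries of $\eta(\bar a)$ than $\theta$ moves of $\bar a$. By induction,
$\eta(\bar a)\approx\theta\eta(\eta(\bar a))=\theta(\bar a)$.
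\end{proof}

\subsection{Handling arbitrary isomorphisms}

An \emph{$(r,m)$-map} from $\bar a$ to $\bar b$ is an $r$-isomorphism that is the
identity on $N_r(a_i)$ for all but at most $m$ indices $i$. Let
$r_m:=(13(k+1))^m\,r_0$.

\begin{lemma}
\label{lem:iso}
If there is an $(r_m,m)$-map from $\bar a$ to $\bar b$, then
$\bar a\approx\bar b$.
\end{lemma}
\begin{proof}
We use induction on $m$. If $m=0$, then $\bar a=\bar b$. Let $m\ge1$, and put
$s:=r_{m-1}$ and $\rho:=(k+1)(2s+1)$. Note that $r_m\ge4\rho+s$.

\medskip\noindent\emph{Claim. If there is a $(2s+1,m)$-map $\pi$ from a tuple
$\bar u$ to a tuple $\bar v$, and $\dist(v_i,\bar u)>\rho$ for some $i$, then
$\bar u\approx\bar v$.}

\smallskip
Join two indices $j,j'$ if $\dist(v_j,v_{j'})\le2s+1$. This is equivalent to
$\dist(u_j,u_{j'})\le2s+1$. Let $I$ be the component of $i$ in the resulting
graph, and let $J$ contain the other indices. Each $v_j$ with $j\in I$ is within
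distance $(k-1)(2s+1)$ of $v_i$, so its distance from $\bar u$ exceeds $2s+1$.
Therefore the sets
\[
X:=N_s(\bar u_I),\qquad Y:=N_s(\bar v_I),\qquad Z:=N_s(\bar u_J)
\]
are pairwise disjoint and non-adjacent. The same holds for $Y$ and
$N_s(\bar v_J)$.

Let $\bar w$ arise from $\bar u$ by replacing $\bar u_I$ with $\bar v_I$. The map
that acts as $\pi$ on $X$, as $\pi^{-1}$ on $Y$ and as the identity on $Z$ is an
automorphism of $\A[X\cup Y\cup Z]$. Lemma~\ref{lem:auto}, applied to the set $O$
of all entries of $\bar u$ and $\bar v_I$, gives $\bar u\approx\bar w$.

The map that acts as the identity on $Y$ and as $\pi$ on $Z$ is an
$s$-isomorphism from $\bar w$ to $\bar v$. It is the identity around $w_j$ for all
$j\in I$, and for all $j$ such that $\pi$ is the identity around $u_j$. Since
$v_i\ne u_i$, it is an $(s,m-1)$-map. By induction $\bar w\approx\bar v$, which
proves the claim.

\medskip
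Now let $\pi$ be an $(r_m,m)$-map from $\bar a$ to $\bar b$. By the claim, we may
assume that $\bar b$ lies in $N_\rho(\bar a)$. Consider the tuples
$\bar a,\pi(\bar a),\pi^2(\bar a),\dots$ until one of them has an entry outside
$N_{2\rho}(\bar a)$.

Suppose that this happens, first at the tuple $\bar c$. The restrictions of $\pi$
are $(2s+1,m)$-maps from each earlier tuple to the next, with a common set of at
most $m$ exceptional indices. Composing them gives $(2s+1,m)$-maps from $\bar a$
to $\bar c$ and from $\bar b$ to $\bar c$. Some entry of $\bar c$ has distance
more than $2\rho$ from $\bar a$, and hence more than $\rho$ from $\bar b$. The
claim yields $\bar a\approx\bar c\approx\bar b$.

Suppose that it never happens. Then the set $O_0$ of the entries of all these
tuples lies in $N_{2\rho}(\bar a)$, and $\pi$ permutes it. Let
$O:=N_{2\rho}(O_0)$. Every element of $O$ is connected within $O$ to an entry of
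$\bar a$, so $O$ has at most $k$ components. Since $r_m\ge4\rho+r_0$, the map $\pi$
restricts to an automorphism of $\A[N_{r_0}(O)]$ that preserves $O$.
Lemma~\ref{lem:auto} gives $\bar a\approx\bar b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Every $r_k$-isomorphism is an $(r_k,k)$-map. By Lemma~\ref{lem:iso}, the locality
radius is at most
\[
r_k=(13(k+1))^k\cdot2^{2q+4}\cdot T(q,p).
\]
We apply \eqref{eq:types}. In case (a),
$r_k\le\exp_{q+2}(O(q))\le\tower(q+\log^*q+O(1))$. In case (b), $p=2^{O(2^q)}$ and
so $r_k\le\exp_3(q+O(1))$. In case (c), $p=O(2^q)$ and so
$r_k\le\exp_2(2q+O(1))$.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

Let $\sigma_0$ be the tree signature with the labels $P,M,D,Q,Z$, and let $F$ be a
further binary symbol. The formulae in the next theorem are order-invariant on
all finite structures, not just on the classes named.

\begin{theorem}
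\label{thm:lower}
There is a constant $c$ such that, for each $t\ge1$, there are order-invariant
formulae with one free variable and quantifier rank at most $t+c$ whose locality
radii are, respectively, at least
\begin{enumerate}
\item[(a)] $\tower(t+\log^*t)-1$ on $(\sigma_0\cup\{F\})$-structures,
\item[(b)] $\tower(t)-1$ on trees over $\sigma_0$,
\item[(c)] $\exp_3(t-1)-1$ on $2$-ary trees over $\sigma_0$,
\item[(d)] $\exp_2(t)-1$ on words over $\sigma_0$.
\end{enumerate}
The bound in (b) is also attained by an order-invariant formula of size at most
$ct$.
\end{theorem}

\subsection{Following a ladder}

Let $\Gamma$ be a finite set of \FO-formulae $\gamma(x)$ that do not use the
order. The \emph{name} of an element is the set of formulae in $\Gamma$ that it
satisfies. We call a structure an \emph{$n$-ladder} if
\begin{itemize}
\item on $P$, the relation $E$ forms two disjoint directed paths $x_1,\dots,x_n$
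and $y_1,\dots,y_n$,
\item $x_i$ and $y_i$ have the same name, and these $n$ names are distinct, and
\item $x_n$ is the only element of $M$.
\end{itemize}

\begin{lemma}
\label{lem:ladder}
If all formulae in $\Gamma$ have quantifier rank at most $t$, then there is an
order-invariant formula $\phi(x)$ of quantifier rank $t+O(1)$ that holds for $x_1$
and fails for $y_1$ in every ladder.
\end{lemma}
\begin{proof}
Let $\Lambda$ be a sentence, without the order, that states the following.
\begin{enumerate}
\item Each $x\in P$ has exactly one \emph{partner} $x'\in P\setminus\{x\}$ with
the same name. We call $\{x,x'\}$ a \emph{rung}.
\item On $P$, the relation $E$ is the graph of an injective partial function $f$.
If $f(x)$ is defined, then so is $f(x')$, and $f(x')=f(x)'$.
\item Exactly one rung, the \emph{top}, lies outside the range of $f$. Exactly one
rung, the \emph{bottom}, lies outside its domain. Exactly one element $z$ of the
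bottom belongs to $M$.
\end{enumerate}
In a model of $\Lambda$, the map $f$ induces an injective partial function on the
rungs. So the rungs form one path from the top to the bottom, and possibly some
cycles.

Given an order, let $b(x):=1$ if $x<x'$, and $b(x):=0$ otherwise. We calculate
modulo $2$, so $b(x')=b(x)+1$. The \emph{weight} of the bottom is $b(z)$. The
weight of any other rung $\{x,x'\}$ is $b(x)+b(f(x))$, which is unchanged when $x$
is replaced by $x'$. Let $\omega$ be the sum of all weights. The formula $\phi(x)$
says:
\[
\Lambda\text{ holds, $x$ belongs to the top, and }\omega=b(x).
\]

Consider a cycle of $j$ rungs and an element $u$ of one of them. The weights on
the cycle add up to $b(u)+b(f^j(u))$. This is $0$ if $f^j(u)=u$ and $1$ otherwise.
Next, let $x$ belong to the top, and let $x^*$ be the element of the bottom reached
from $x$ by iterating $f$. The weights on the path add up to $b(x)+b(x^*)+b(z)$.
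This is $b(x)$ if $x^*=z$ and $b(x)+1$ otherwise. Hence $\omega+b(x)$ does not
depend on the order, and $\phi$ is order-invariant. A ladder has no cycles, so
there $\phi$ holds for $x_1$ and fails for $y_1$.

Having a given name, and having equal names, are Boolean combinations of formulae
from $\Gamma$. So $\Lambda$ has quantifier rank $t+O(1)$. So does, for each name
$\nu$, the sentence saying that there is a rung with name $\nu$ and weight $1$.
Distinct rungs have distinct names, and therefore $\omega=1$ is a Boolean
combination of these sentences.
\end{proof}

\subsection{Naming the rungs}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)--(d)]
In each case we give a set $\Gamma$ of quantifier rank at most $t+1$, and an
$n$-ladder with an $(n-2)$-isomorphism from $x_1$ to $y_1$. The formula of
Lemma~\ref{lem:ladder} then has locality radius at least $n-1$.

In cases (a)--(c), the nodes $x_1$ and $y_1$ are the two children of a root. We
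attach isomorphic \emph{name trees} below $x_i$ and $y_i$. The new nodes, and only
these, are labelled $D$. Exchanging the two paths together with their name trees
preserves all relations except $M$. The node $x_n$ has distance at least $n-1$ from
$x_1$ and from $y_1$, so the exchange restricts to the required isomorphism. Write
$C(x,y)$ for $E(x,y)\wedge D(y)$.

\medskip\noindent\emph{Trees.}
Let $V_0:=\{\emptyset\}$, and let $V_{j+1}$ be the power set of $V_j$, so that
$|V_j|=\tower(j)$. In any structure, define $\nu_j(x)\in V_j$ by
\[
\nu_0(x):=\emptyset,\qquad\nu_{j+1}(x):=\{\nu_j(y):C(x,y)\}.
\]
By induction, $\nu_j(x)=v$ is expressible with quantifier rank $j$ for each
$v\in V_j$. Let $\Gamma$ consist of these formulae for $j=t$. The \emph{encoding} of
a set $v$ is the tree whose root has the encodings of the members of $v$ as its
immediate subtrees. If $v\in V_j$ and all nodes below the root are labelled $D$,
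then $\nu_j$ takes the value $v$ at the root. We enumerate $V_t$ as
$v_1,\dots,v_n$ and make $x_i$ and $y_i$ the roots of encodings of $v_i$. This
gives $n=\tower(t)$.

\medskip\noindent\emph{Arbitrary structures.}
For a $C$-path $z_0,\dots,z_j$ with $j\le t$, define
\[
\mu(z_0,\dots,z_j):=\begin{cases}
\{i:0\le i<t,\ F(z_t,z_i)\}&\text{if }j=t,\\
\{\mu(z_0,\dots,z_j,z):C(z_j,z)\}&\text{if }j<t.
\end{cases}
\]
There are $\exp_{t+1}(t)$ possible values of $\mu(z_0)$, and each is defined by a
formula of quantifier rank $t$. Let $\Gamma$ consist of these formulae. Each value
is realised at the root of a tree built like an encoding, with suitable $F$-edges
from the nodes of depth $t$ to their ancestors. We use these as name trees and
obtain $n=\exp_{t+1}(t)\ge\tower(t+\log^*t)$.

\medskip\noindent\emph{Binary trees.}
Let $\lambda:=2^t$. For each sequence $w_1,\dots,w_\lambda$ of subsets of
$\{Q,Z\}$, let $\Gamma$ contain a formula saying that there is a $C$-path
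$x,z_1,\dots,z_\lambda$ in which $z_i$ carries exactly the labels $w_i$ among $Q$
and $Z$. Repeatedly halving the path expresses this with quantifier rank $t+1$.
Besides its successor on the path, $x_i$ gets one child. This child is the root of
a complete binary tree with $\lambda$ levels, in which exactly one of any two
siblings is labelled $Q$. The same is done for $y_i$. Different ways of placing the
label $Z$ on the $2^{\lambda-1}$ leaves give different names. Hence we can take
$n=2^{2^{\lambda-1}}\ge\exp_3(t-1)$.

\medskip\noindent\emph{Words.}
We keep the last set $\Gamma$ and put $n:=2^\lambda=\exp_2(t)$. Take a de Bruijn
word, that is, a binary word of length $n+\lambda-1$ in which each binary word of
length $\lambda$ occurs exactly once. Let $B$ consist of $n+\lambda$ positions
labelled $D$. The first $n$ of them are labelled $P$, and the label $Z$ spells the
de Bruijn word from the second position on. Let $U$ consist of $n$ unlabelled
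positions. In the word $UBUB$, place $M$ on the $n$-th position of the first $B$.
The result is an $n$-ladder, and the shift from the first $UB$ to the second
restricts to an $(n-2)$-isomorphism from $x_1$ to $y_1$.
\end{proof}

\subsection{Short formulae}

\begin{proof}[Proof of the last statement of Theorem~\ref{thm:lower}]
We shorten the formula of case (b). It is long for two reasons: the comparison of
names and the computation of $\omega$.

For the first, we use the construction of \cite[Ch.~10.3]{FlumGrohe} to define
$\nu_j(x)=\nu_j(y)$ by a formula $\eq_j(x,y)$. Let $\eq_0$ be true. The formula
$\eq_{j+1}(x,y)$ says that neither $x$ nor $y$ has a $C$-successor, or that both
have one and
\begin{multline*}
\forall u_1\in C(x)\ \exists v_1\in C(y)\ \forall v_2\in C(y)\ \exists u_2\in C(x)\\
\forall x\,\forall y\,\bigl(((x=u_1\wedge y=v_1)\vee(x=u_2\wedge y=v_2))
\rightarrow\eq_j(x,y)\bigr).
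\end{multline*}
Here $C(x)$ is the set of $C$-successors of $x$. As $\eq_j$ occurs only once,
$\eq_t$ has size $O(t)$.

For the second, we look up $\omega$ in a table. For $g\in Q$, let $S(g)$ be the set
of rungs whose name is the name of a $C$-successor of $g$. We add two conditions to
$\Lambda$.
\begin{enumerate}
\setcounter{enumi}{3}
\item Some $g\in Q$ has $S(g)=\emptyset$, and no such $g$ belongs to $Z$.
\item For each $g\in Q$ and each rung $e\notin S(g)$, some $g'\in Q$ has
$S(g')=S(g)\cup\{e\}$. For every such $g'$, exactly one of $g$ and $g'$ belongs to
$Z$.
\end{enumerate}
By induction on its size, every set of rungs is then of the form $S(g)$, and
$g\in Z$ iff $|S(g)|$ is odd. Thus $\omega=1$ iff the set of rungs of weight $1$
equals $S(g)$ for some $g\in Q\cap Z$. The new conditions do not use the order, so
the resulting formula is order-invariant. It consists of a fixed formula with a
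fixed number of occurrences of $\eq_t$, and has size $O(t)$.

It remains to add the table to the ladder of case (b). For each $S\subseteq V_t$,
give the root a new child that is the root of an encoding of $S$. Label this child
$Q$, and also $Z$ if $|S|$ is odd. Label all nodes below it $D$. Conditions 4 and 5
now hold, and exchanging the two paths still gives an $(n-2)$-isomorphism.
\end{proof}

\section{Succinctness on trees and words}
\label{sec:succinct}

By \cite{BS}, each order-invariant sentence over a tree signature is equivalent to
an \FO-sentence on trees, and in particular on words. The next two theorems show
that the cost of this translation is very different in the two cases.

\begin{theorem}
\label{thm:succinct}
Over a fixed tree signature, there are order-invariant sentences $\psi_t$ of size
$O(t)$ such that every \FO-sentence equivalent to $\psi_t$ on trees has quantifier
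rank at least $\tower(t-1)/2-1$.
\end{theorem}
\begin{proof}
Let $\phi_t(x)$ be the formula of size $O(t)$ from Theorem~\ref{thm:lower}. Take a
new label $R$ and put $\psi_t:=\exists x\,(R(x)\wedge\phi_t(x))$. Let $\chi$ be an
\FO-sentence of quantifier rank $q$ that is equivalent to $\psi_t$ on trees.
Replace each atom $R(y)$ in $\chi$ by $y=x$, for a fresh variable $x$. The result
is equivalent to $\phi_t(x)$ on trees, and its locality radius is at most
$3^{q+1}$. Hence $\tower(t)\le3^{q+1}+1\le2^{2(q+1)}$.
\end{proof}

\begin{theorem}
\label{thm:elem}
There is an elementary function $f$ such that the following holds for every
order-invariant sentence $\phi$ of size $\|\phi\|$ over a tree signature.
\begin{enumerate}
\item[(a)] Given $\phi$ and a $d$-ary tree $\T$ with $n$ nodes, one can decide
$\T\models\phi$ in time $f(\|\phi\|+d)\cdot n$.
\item[(b)] On words, $\phi$ is equivalent to an \FO-sentence of size at most
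$f(\|\phi\|)$.
\end{enumerate}
\end{theorem}

We may assume that all labels of $\sigma$ occur in $\phi$. Let $q\ge1$ bound the
quantifier rank of $\phi$. Two trees are \emph{interchangeable} if replacing one by
the other, as the full subtree at a node of any tree, never changes the truth value
of $\phi$.

\begin{lemma}[Shrinking Lemma]
\label{lem:shrink}
There is a number $b$, elementary in $q+|\sigma|+d$, such that every $d$-ary tree
$\T$ with more than $b$ nodes is interchangeable with a smaller $d$-ary tree. Such a
tree can be computed in time elementary in $b$ and the size of $\T$.
\end{lemma}
\begin{proof}
Let $\ell:=2^{q+1}$, $p:=2(d+1)^{2\ell}$ and $s:=2^{2q+4}\,T(q,p)$. Cut all edges
of $\T$ that enter a node whose depth is a multiple of $s+1$. The components are
trees with at most $s+1$ levels, and we call their isomorphism types
\emph{shapes}. The number $\Delta$ of possible shapes is elementary. A \emph{tile}
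is a component together with one \emph{slot} for each cut edge that leaves it. The
slot sits at the tail of the edge and records the shape of the component at its
head. One more slot, recording the shape at the root, stands for the place where
$\T$ is attached to a fixed surrounding tree, which may be empty.

\medskip\noindent\emph{Rearranging the tiles.}
An \emph{assembly} is a bijection from slots to tiles that respects shapes. It
defines a structure, in which an edge leads from the node of each slot to the root
of its tile. This structure need not be a tree. We claim that $\phi$ has the same
truth value in all assemblies.

Any two assemblies are connected by steps that exchange the slots to which two
tiles of the same shape are assigned. Consider such a step. For $1\le i\le s$, let
$L_i$ be the union of the $i$-th levels of the two tiles. Let $\theta$ consist of
an isomorphism between the two components and its inverse. The slots of a tile lie
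on level $s+1$, so this is a tube. A component of a union of $2\ell$ consecutive
layers has at most $(d+1)^{2\ell}$ nodes, so the tube has width at most $p$. Twist
once at the site $2$, and then apply $\theta$ to $L_1\cup L_2$. This restores the
edges inside the two tiles and exchanges the edges that enter their roots. The
twisted structure is therefore isomorphic to the assembly after the step. The claim
follows from the Twisting Lemma.

Consequently, two trees built from the same multiset of tiles, with the same shape
at the root, are interchangeable.

\medskip\noindent\emph{Collecting pumps.}
We now measure the height of a tree of tiles by the number of tiles on a longest
branch. A \emph{pump} is a tree of tiles of height at most $\Delta+1$ with exactly
one unfilled slot, which records the shape of its root tile. A pump can be inserted
directly above any tile of that shape.

If a tree of tiles has height greater than $\Delta$, then two of the last
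$\Delta+1$ tiles on a longest branch have the same shape. Replacing the subtree at
the upper one by the subtree at the lower one removes a pump. Starting from $\T$,
we remove pumps until the height is at most $\Delta$. The size of the remaining
tree, the size of a pump and the number of pumps up to isomorphism are elementary.
Let $m:=2^{q+1}$. For a suitable elementary $b$, some pump $C$ is therefore removed
at least $m+2$ times.

Reinsert the pumps in reverse order, each above some tile of the right shape. Omit
$m+1$ copies of $C$, but not the copy that is reinserted first. The omissions do
not change the set of shapes present at any stage, so all insertions are possible.
The resulting tree has a tile with the root shape of $C$. Let $\T_j$ be obtained by
inserting a stack of $j$ copies of $C$ above this tile. Each $\T_j$ is $d$-ary. The
trees $\T$ and $\T_{m+1}$ have the same tiles and the same root shape, so they are
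interchangeable.

\medskip\noindent\emph{Removing a pump.}
Place $\T_m$ and $\T_{m+1}$ in the same surrounding tree. In both cases, order the
nodes outside the stack first, in the same way. Then list the copies of $C$ from
top to bottom, each in the same order. Linear orders of lengths $m$ and $m+1$ are
$\equiv_{q+1}$-equivalent. Hence Duplicator wins the $q$-round game on them even if
she has to preserve the successor relation and the endpoints. She uses this
strategy to choose a copy of $C$, and answers with the corresponding node of that
copy. Outside the stack she copies Spoiler's moves. Edges between copies join
consecutive copies, and edges between the stack and the rest involve only the first
or the last copy. So she wins.

Thus $\T$ is interchangeable with the smaller tree $\T_m$, and the construction
above computes this tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elem}]
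(a) Proceed from the leaves to the root, and compute for each node a $d$-ary tree
with at most $b$ nodes that is interchangeable with its subtree. Attaching the
trees computed for the children to the node gives at most $db+1$ nodes. The
Shrinking Lemma reduces this to at most $b$ nodes in elementary time. At the root,
evaluate $\phi$ by brute force under an arbitrary order.

(b) Let $L$ be the language defined by $\phi$. By the Shrinking Lemma with $d=1$,
each word $v$ has a representative $v'$ of length at most $b$ such that $uv\in L$
iff $uv'\in L$ for all $u$. Hence the reversal of $L$ has a deterministic automaton
of elementary size, and the syntactic monoid of $L$ has elementary size.

By \cite{BS}, $L$ is definable in \FO{} with successor. By \cite{Thomas}, it is
therefore locally threshold testable. This means that there are $w$ and $h$ such
that membership depends only on the prefix and the suffix of length $w$, and on the
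numbers of occurrences, counted up to $h$, of the factors of length at most $w$.
Place, van Rooijen and Zeitoun \cite{PRZ} show that if two regular languages can be
separated by a locally threshold testable language, then this is possible with $w$
and $h$ elementary in the sizes of the alphabet and of monoids recognising the two
languages. We apply this to $L$ and its complement. The resulting conditions can be
written as an \FO-sentence of elementary size.
\end{proof}

\section{Conclusion}

We have determined the largest locality radius of order-invariant \FO{} on finite
structures, up to an additive constant in the height of the tower. We have also
found the exact number of exponentials on words and on trees of bounded degree. On
trees the order adds no expressive power, but it makes sentences non-elementarily
shorter. The formulae that show this use the order only to choose one element from
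each of many pairs.

Our bounds do not match on arbitrary structures of bounded degree. There the radius
is at least triply exponential, but a window need not fall into small pieces, and
our upper bound remains a tower. Is the radius elementary on these structures? We
also do not know whether the elementary translation of Theorem~\ref{thm:elem}(b)
extends from words to trees of bounded degree.

\end{document}
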